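\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Complex algebraic numbers: the second term]{Distribution of complex algebraic numbers: the second term and the sharp remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(Q;\Omega)$ count the algebraic numbers of degree $\le n$ and naive height $\le Q$ in a region $\Omega\subset\C\setminus\R$. Its asymptotics was known with an error $O(Q^n)$. For $n\ge3$ we find the term of order $Q^n$ explicitly and show that the remainder is $O(Q^{n-1/2})$. For regions separated from the real axis the remainder is $O(Q^{n-1})$ if $n\ge5$, and $O(Q^{n-1}\log^4Q)$ if $n=3,4$. Apart from this logarithm, all the bounds are best possible.
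\end{abstract}

\maketitle

\section{Introduction}

How evenly are the algebraic numbers of a fixed degree spread when they are ordered by height? Their limit density on the real line was found by Koleda~\cite{K}. The non-real numbers were treated by G\"otze, Kaliada and Zaporozhets~\cite{GKZ}. Fix $n\ge2$, let $\Omega\subset\C\setminus\R$ be bounded by finitely many algebraic curves, and let $\Psi(Q;\Omega)$ count the algebraic $\alpha\in\Omega$ with $\deg\alpha\le n$ and $H(\alpha)\le Q$. They proved that
\begin{equation}\label{old}
\Psi(Q;\Omega)=\frac{Q^{n+1}}{2\zeta(n+1)}\int_\Omega\psi\,d\nu+O(Q^n),
\end{equation}
where $\psi$ is an explicit density and $\nu$ is the area measure. In~\cite{GKZ2} they extended this to tuples of conjugates, weighted $l_p$-heights and boundaries of Lipschitz class, with the same error term.

In this paper we determine the term hidden in the $O(Q^n)$ and the order of what is left after it. The error in~\eqref{old} has three sources: the faces of the cube of coefficients, the reducible polynomials, and the polynomials with a root close to $\partial\Omega$. The first two give explicit terms of order $Q^n$. Most of the work goes into showing that the third is smaller, whatever the curvature of $\partial\Omega$.

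\bigskip

We mention some related work. Complex algebraic numbers in small discs were studied by Lamchanovskaya~\cite{L}. Bernik, G\"otze and Gusakova~\cite{BGG} found the order of the number of pairs of real conjugates within $Q^{-\gamma}$ of a curve for $\gamma<1$; they also use Liouville's inequality to produce empty regions, as we do in Proposition~\ref{sharp}. Reducible polynomials, with no condition on the roots, were counted asymptotically by Dubickas~\cite{D}.

Several of our tools are borrowed. Lemma~\ref{cubic} uses Huang's idea~\cite{H} of playing the rational points near a surface against those near the dual surface, together with a splitting by the rank of a sublattice in the spirit of Eskin, Margulis and Mozes~\cite{EMM}. Fourier transforms of polytopes are estimated along chains of faces, as in~\cite{DLR}. The use of Hankel determinants to turn approximate recurrences into exact ones goes back to Pisot.

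\section{Main result}

Let $\cP_d\cong\R^{d+1}$ be the space of real polynomials of degree at most $d$. The height $H(p)$ is the largest modulus of a coefficient of $p$, and $H(\alpha)$ is the height of the minimal polynomial of $\alpha$ over $\Z$. Recall that $H(p_1p_2)\asymp H(p_1)H(p_2)$ in bounded degree. Put $q_z=(X-z)(X-\bar z)$ and
\begin{align*}
\psi(z)&=4|\Im z|\int_{g\in\cP_{n-2},\ H(q_zg)\le1}|g(z)|^2\,dg,\\
\chi(z)&=4|\Im z|\sum_{a/b\in\mathbb Q}\ \int_{g\in\cP_{n-3},\ H((bX-a)q_zg)\le1}|g(z)|^2\,dg,\\
\omega(Q)&=\sum_{d=1}^\infty\frac{\mu(d)}{d^n}\left(\frac12-\left\{\frac Qd\right\}\right).
\end{align*}
Fractions $a/b$ are always reduced, with $b\ge1$. The terms of the series for $\chi$ are $O(\max(|a|,b)^{-n})$, so it converges for $n\ge3$. The function $\psi$ is the density in~\eqref{old}.

Call a bounded plane set \emph{$L$-thin} if, whenever $0<r\le R$, its part in any disc of radius $R$ can be covered by at most $LR/r$ discs of radius $r$. By a region we mean a Borel set $\Omega\subset\C\setminus\R$. The real axis and the unit circle cut it into four parts, which we move into the upper half of the closed unit disc by the maps $z,\bar z,1/z,1/\bar z$. We call $\Omega$ \emph{$L$-regular} if the boundaries of the four resulting sets, and the images of these boundaries under $z\mapsto(2\Re z,|z|^2)$, are $L$-thin.

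An algebraic curve of bounded degree meets $O(m)$ cells of an $m\times m$ grid. Hence all the regions of~\cite{GKZ} are $L$-regular, with $L$ depending only on the number and the degrees of the bounding curves. Bounded convex or Lipschitz domains at a positive distance from $\R$ are regular as well.

\begin{theorem}\label{main}
Let $n\ge3$, let $\Omega$ be $L$-regular, and for real $Q\ge2$ define $E(Q;\Omega)$ by
\begin{multline*}
\Psi(Q;\Omega)=\left(\frac{Q^{n+1}}{2\zeta(n+1)}+\frac{n+1}2\,\omega(Q)\,Q^n\right)\int_\Omega\psi\,d\nu\\
-\frac{Q^n}{2\zeta(n)}\int_\Omega\chi\,d\nu+E(Q;\Omega).
\end{multline*}
\begin{itemize}
\item[(a)] We have $E(Q;\Omega)\ll_{n,L}Q^{n-1/2}$.
\item[(b)] If $|\Im z|\ge\varepsilon(1+|z|^2)$ on $\Omega$ for some $\varepsilon>0$, then
\[
E(Q;\Omega)\ll_{n,L,\varepsilon}\begin{cases}Q^{n-1},&n\ge5,\\ Q^{n-1}\log^4Q,&n=3,4.\end{cases}
\]
\end{itemize}
\end{theorem}

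The proof occupies Sections~\ref{s3} and~\ref{s4}. We first discuss the accuracy of the result. Since $\omega(m)-\omega(m+\frac12)=1/(2\zeta(n+1))$ for integers $m$, the error in~\eqref{old} is not $o(Q^n)$ for any regular region of positive area. The new bounds are attained too.

\begin{proposition}\label{sharp}
Let $n\ge3$, and let $(z_0,\gamma)$ be $(0,n-\frac12)$ or $(i,n-1)$. For every large $Q$ there is a disc $D_Q$, shrinking to $z_0$, with $|E(Q;D_Q)|\asymp Q^\gamma$. Moreover, every neighbourhood of $z_0$ contains a fixed regular region $\Omega$ with $E(Q;\Omega)\ne o(Q^\gamma)$.
\end{proposition}

\begin{proof}
Let $D_Q$ have centre $z_0+2ir$ and radius $r$, where $r=cQ^{-1/2}$ or $r=c/Q$ respectively. Suppose that $z\in D_Q$ has a minimal polynomial $p=q_zg\in\cP_n$ of height at most $Q$. Then $1\le|p(0)|\ll|z|^2Q$ in the first case, and $1\le|p(i)|\ll|z-i|Q$ in the second. So $\Psi(Q;D_Q)=0$ if $c$ is small. Since $\chi\ll\psi\asymp|\Im z|$ for $|z|\le2$, the first claim follows.

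Now take a rapidly increasing sequence $Q_j$. Include $D_{Q_j}$ in $\Omega$ exactly when the discs chosen earlier contribute to $E(Q_j;\Omega)$ less than $\frac12|E(Q_j;D_{Q_j})|$ in modulus. If $Q_j$ grows fast enough, the later discs are negligible at $Q=Q_j$, and $\Omega$ is regular.
\end{proof}

Thus the order of the remainder is settled in (a) for all $n\ge3$, and in (b) for all $n\ge5$. For $n=3,4$ the exponent in (b) is optimal, but we do not know the correct power of the logarithm.

The uniformity in $\Omega$ gives the following local statement at once.

\begin{proposition}
Let $n\ge5$, and let $\Omega_Q$ be $L$-regular regions in a fixed compact subset of $\C\setminus\R$, with $L$ fixed. If $Q^2\nu(\Omega_Q)\to\infty$, then $\Psi(Q;\Omega_Q)$ is asymptotic to the main term of~\eqref{old}.
\end{proposition}

For instance, this covers annuli of fixed radius and width $r$ as soon as $rQ^2\to\infty$, whereas~\eqref{old} requires $rQ\to\infty$.

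\smallskip
{\bf Example.} The case $n=2$ is different. Every arc of the unit circle carries $\asymp Q^2$ roots of primitive polynomials $aX^2+bX+a$ of height at most $Q$. Taking very thin regions around an arc, we see that no approximation by integrals of densities can have a uniform remainder $o(Q^2)$.

\section{Proof of Theorem~\ref{main}}\label{s3}

From now on $|\cdot|$ denotes the maximum norm of a vector or a polynomial. Let $N(p)$ be the number of roots of $p$ in $\Omega$, counted with multiplicity, and put $N(0)=0$. We identify $q=X^2-sX+t$ with the point $(s,t)\in\R^2$. For $q=q_z$ we have $dq=4|\Im z|\,d\nu$. The Jacobian of $(q,g)\mapsto qg$ is, up to sign, the determinant of multiplication by $g$ on $\R[X]/(q)$, which is $|g(z)|^2$. Therefore
\begin{equation}\label{vol}
\int_{p\in\cP_n,\,|p|\le1}N(p)\,dp=\int_\Omega\psi\,d\nu,\qquad
\sum_{a/b}\int_{g\in\cP_{n-1},\,|(bX-a)g|\le1}N(g)\,dg=\int_\Omega\chi\,d\nu .
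\end{equation}
The main step is the following lemma, which is proved in Section~\ref{s4}.

\begin{lemma}\label{poly}
For $T\in\{\frac32,\frac52,\dots\}$ the difference
\[
\Delta=\sum_{p\in\cP_n\cap\Z[X],\ |p|<T}N(p)-T^{n+1}\int_\Omega\psi\,d\nu
\]
satisfies the bounds {\rm(a)} and {\rm(b)} of Theorem~\ref{main}, with $T$ in place of $Q$.
\end{lemma}

Let $S_0(Q)$ be the sum of $N(p)$ over the integral $p\in\cP_n$ with $0<|p|\le Q$. Let $S_1(Q)$ be the same sum with each $p$ weighted by the number of its distinct rational roots. For $Q\ge1$ and $T=\lfloor Q\rfloor+\frac12$ we have
\begin{equation}\label{S0}
S_0(Q)=\Bigl(Q^{n+1}+(n+1)\bigl(\tfrac12-\{Q\}\bigr)Q^n\Bigr)\int_\Omega\psi\,d\nu+\Delta+O(Q^{n-1}).
\end{equation}

To evaluate $S_1$, we first show that for $R\ge1$ the function $N$ is non-constant on only $O(R^{n-1})$ of the unit cubes centred at integral $g\in\cP_{n-1}$ with $|g|\le R$. Reversing the coefficients inverts the roots, so we may suppose that $\Omega$ lies in the upper half of the unit disc. Then $N$ is locally constant off the set of multiples of the $q_z$, $z\in\partial\Omega$. Hence the centre of such a cube satisfies $|g\bmod q|\ll1$ for one of $O(R)$ quadratics $q$, and each $q$ admits $O(R^{n-2})$ centres.

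Now $S_1(Q)$ is the sum of $N(g)$ over $a/b$ and over the integral $g\in\cP_{n-1}$ with $|(bX-a)g|\le Q$. With $h=\max(|a|,b)$, the last condition defines a convex set of diameter $O(Q/h)$. For $h\ll Q$ we replace the sum over $g$ by the integral, at a cost $O((Q/h)^{n-1})$. For larger $h$ the sums vanish, and the integrals total $O(Q^2)$. So~\eqref{vol} gives
\begin{equation}\label{S1}
S_1(Q)=Q^n\int_\Omega\chi\,d\nu+O(Q^{n-1}),
\end{equation}
with an extra factor $\log2Q$ in the error if $n=3$.

Let $p$ be primitive with $N(p)\neq0$. Its weight in $S_0-S_1$ is $1$ if it is irreducible, and $0$ if it is a linear polynomial times an irreducible one. Otherwise $p=p_1p_2$ with $\deg p_1=j$, $2\le j\le n-2$, and $\deg p_2\le n-j$. The number of such products is bounded by a multiple of the sum of $R^{j+1}(Q/R)^{n-j+1}$ over $j$ and dyadic $1\le R\ll Q$. This is $O(Q^{n-1})$ for $n\ge5$ and $O(Q^3\log Q)$ for $n=4$; for $n=3$ there are no such products. Up to this error, M\"obius inversion gives
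\[
2\Psi(Q;\Omega)=\sum_{d\le Q}\mu(d)\bigl(S_0(Q/d)-S_1(Q/d)\bigr).
\]
Inserting \eqref{S0}, \eqref{S1} and Lemma~\ref{poly}, and completing the series in $d$ at a cost $O(Q)$, we obtain the theorem. \qed

\section{Proof of Lemma~\ref{poly}}\label{s4}

By conjugation and reversal of coefficients we may suppose that $\Omega$ lies in the upper half of the closed unit disc. We may also suppose that $T$ is large. Let $\Gamma=\partial\Omega$, and let $\tilde\Omega,\tilde\Gamma$ be the images of $\Omega,\Gamma$ under $z\mapsto q_z$. An \emph{$r$-net} is a maximal $r$-separated subset of $\Gamma$. It has $O(1+R/r)$ points in any disc of radius $R$.

The letter $K$ denotes a power of two with $1\le K\le T$. Let $m_K$ be $TK$ times the Lebesgue measure on the $(TK)^{-1}$-neighbourhood of $\tilde\Gamma$. Since $\tilde\Gamma$ is thin,
\begin{equation}\label{frost}
m_K(\text{any disc of radius }R)\ll R\qquad(R>0).
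\end{equation}

Denote by $\lambda(\cB)$ the number of integer points in a symmetric convex body $\cB\subset\R^d$. We use the following standard consequences of the theorems of Minkowski and Mahler on successive minima (see~\cite[Ch.~VIII]{C}).
\begin{itemize}
\item[(G1)] A translate of a bounded dilate of $\cB$ contains $O(\lambda(\cB))$ integer points.
\item[(G2)] $\lambda(\cB)\ll\Vol(\cB)\lambda(\cB^\circ)$, where $\cB^\circ$ is the polar body.
\item[(G3)] Let the integer points of $\cB$ span a space $U$ of dimension $l\ge1$. Then $\lambda(\cB)\ll\Vol_l(\cB\cap U)/\det(U\cap\Z^d)$, and $\tau\cB$ contains a nonzero integer point for some $\tau\ll\lambda(\cB)^{-1/l}$. If $U=v^\perp$ with $v\in\Z^d$ primitive, the first bound gives $\lambda(\cB)\ll\Vol(\cB)/\max_{u\in\cB}\langle u,v\rangle$.
\end{itemize}

\subsection{Passing to frequencies}
We apply Fourier analysis to the lowest $k+1$ coefficients, where $k\in\{3,5\}$ and $k\le n$. For $\xi\in\R^{k+1}$ and $r\in\cP_d$ put
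\[
r*\xi=\bigl(\langle\xi,X^ir\rangle\bigr)_{0\le i\le k-d},
\]
so that $r_1*(r_2*\xi)=(r_1r_2)*\xi$. Thus $q*\xi$ has the entries $\xi_{i+2}-s\xi_{i+1}+t\xi_i$. Let
\[
A(q;K,\delta)=\#\{\xi\in\Z^{k+1}:|\xi|\le K,\ |q*\xi|\le\delta\}.
\]
Put $V_q=q\cP_{k-2}$, and write $|\xi|_F$ for the length of the orthogonal projection of $\xi$ on a subspace $F$. All our $q$ are bounded, so $|\xi|_{V_q}\asymp|q*\xi|$. Define
\[
M(q,\xi)=\sum_{F_1\subset\dots\subset F_{k-1}=V_q}\ \prod_{i=1}^{k-1}\frac1{1+T|\xi|_{F_i}},\qquad
\Sigma_K=\int\sum_{\substack{\xi\in\Z^{k+1}\\K/2<|\xi|\le K}}M(q,\xi)\,dm_K(q),
\]
where $F_i$ runs over the $i$-dimensional subspaces cut from $V_q$ by the vanishing of some coefficients. In particular, $M(q,\xi)\ll(1+T|q*\xi|)^{-1}$.

\begin{lemma}\label{fourier}
For every power of two $K_0$ with $1\le K_0\le T$,
\[
\frac{|\Delta|}{T^n}\ll\frac1T+\frac1{K_0}\int A(q;K_0,1/T)\,dm_{K_0}+\sum_{K\le K_0}\frac{\Sigma_K}K .
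\]
\end{lemma}

\begin{proof}
Write $p=u+\beta$, where $u$ lies in the cube $B=(-T,T)^{k+1}\subset\cP_k$ and $\beta$ collects the terms of degree above $k$. Let $u''$ be the part of $u$ in degrees $2,\dots,k$. Given $q$ and $u''$, exactly one $u=\pi(q,u'')\in\cP_k$ makes $u+\beta$ a multiple $qg$ of $q$. The map $\pi$ is polynomial, and affine in $u''$. Its Jacobian $J$, with a suitable orientation, is a quadratic form in $(u'',\beta)$ equal to $|g(z)|^2$ when $q=q_z$. So for bounded $\phi$,
\[
\int_BN(u+\beta)\phi(u)\,du=I(\ind_{\tilde\Omega},\phi),\quad\text{where}\quad I(f,\phi)=\iint f(q)\,(\ind_B\phi)(\pi(q,u''))\,J\,du''dq .
\]

\emph{Step 1: the sum over $\beta$.} We have $I(\ind_{\tilde\Omega},1)=T^{k+1}\int_{\tilde\Omega}j_q(\beta/T)\,dq$, where $j_q(\beta)$ is the integral of $J$ over
\[
\{u''\in[-1,1]^{k-1}:|(u''+\beta)\bmod q|\le1\}.
\]
As $\beta\equiv X^2((\beta/X^2)\bmod q)$ modulo $q$, this set is the intersection of a fixed cube with a convex set translated linearly in $\beta$. Hence $j_q$ is Lipschitz on $[-1,1]^{n-k}$, uniformly in $q$. As a function of one coordinate of $\beta$, it is the integral of a polynomial over parallel sections of a polytope. So it is piecewise polynomial, with bounded degree and $O(1)$ pieces, and its derivative has bounded variation. The midpoint rule with step $1/T$, applied to one coordinate at a time, therefore has error $O(T^{-2})$. By~\eqref{vol},
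\[
\Delta=\sum_{\beta}\Bigl(\sum_{u\in B\cap\Z^{k+1}}N(u+\beta)-\int_BN(u+\beta)\,du\Bigr)+O(T^{n-1}).
\]
There are $O(T^{n-k})$ integral $\beta$ with $|\beta|<T$. We fix one of them.

\emph{Step 2: smoothing.} Let $\Phi\ge0$ be a product of $k+1$ Jackson kernels of period one:
\[
\Phi(u)=\sum_{|\xi|\le K_0}c_\xi C_\xi(u),\qquad C_\xi(u)=\prod_j\cos2\pi\xi_ju_j,\qquad c_0=1,\quad|c_\xi|\le1,
\]
with $\int_{|v|\le1/2}|v|^2\Phi(v)\,dv\ll K_0^{-2}$. The unit cubes centred at integer points tile $B$, so
\[
\int_BN(u+\beta)\Phi(u)\,du=\int_{|v|\le1/2}\ \sum_{u\in B\cap\Z^{k+1}}N(u+\beta+v)\,\Phi(v)\,dv .
\]
If $N(u+\beta+v)\ne N(u+\beta)$, the segment between these polynomials contains a multiple of some $q_z$ with $z\in\Gamma$. Then $|(u+\beta)\bmod q|\ll|v|+1/K_0$ for all $q$ within $(TK_0)^{-1}$ of $q_z$, and these $q$ have $m_{K_0}$-measure $\gg(TK_0)^{-1}$. By (G1) and (G2), a given $q$ admits
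\[
\ll T^{k-1}(|v|+1/K_0)^2A(q;K_0,1/T)
\]
such $u$. Integrating in $q$ and $v$, we find that
\[
\sum_uN(u+\beta)-\int_BN(u+\beta)\Phi(u)\,du\ll\frac{T^k}{K_0}\int A(q;K_0,1/T)\,dm_{K_0}.
\]

\emph{Step 3: one frequency.} It remains to estimate $I(\ind_{\tilde\Omega},C_\xi)$ for $K/2<|\xi|\le K$. If $w$ is a polynomial of bounded degree and coefficients, then
\begin{equation}\label{ft}
\int_{\pi(q,u'')\in B}w(u''/T)\,e\bigl(\langle\xi,\pi(q,u'')\rangle\bigr)\,du''\ll T^{k-1}M(q,\xi),
\end{equation}
where $e(\cdot)$ is the standard character of $\R/\Z$. Indeed, after scaling by $T$ this is an integral over a section of $[-1,1]^{k+1}$ parallel to $V_q$. On a face parallel to $F$ we use the trivial bound if $T|\xi|_F\le1$. Otherwise we integrate by parts in the direction of the projection of $\xi$ on $F$. This gains a factor $(T|\xi|_F)^{-1}$ and leaves integrals of the same kind over the facets of the face. Induction gives~\eqref{ft}.

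Let $f$ be a mollification of $\ind_{\tilde\Omega}$ at scale $(TK)^{-1}$, so that
\begin{equation}\label{moll}
|\ind_{\tilde\Omega}-f|\,dq\le(TK)^{-1}dm_K,\qquad|\nabla f|\,dq\ll dm_K .
\end{equation}
Choose $j$ with $|\xi_j|=|\xi|$. Then $C_\xi=\partial_jW$, where $W$ is obtained by replacing the $j$th cosine with $(2\pi\xi_j)^{-1}\sin2\pi\xi_ju_j$. Since $2T$ is an integer, $W$ vanishes for $u_j=\pm T$. Hence there are smooth product cutoffs $\theta$, supported in $B$, for which $\partial_j(\theta W)\to\ind_BC_\xi$ pointwise and boundedly. Apply Stokes' theorem to the form $f\cdot\pi^*(\theta W\bigwedge_{i\ne j}du_i)$ and pass to the limit. This gives
\[
I(f,C_\xi)=\iint(\ind_BW)(\pi(q,u''))\,\langle\nabla f(q),J'\rangle\,du''dq,
\]
where the two entries of $J'$ are signed minors of the Jacobian matrix of $\pi$, each containing just one $q$-column. Both $J/T^2$ and the entries of $J'/T$ have the form $w(u''/T)$. We apply~\eqref{ft} and~\eqref{moll} to $I(f,C_\xi)$ and to $I(\ind_{\tilde\Omega}-f,C_\xi)$, and obtain
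\[
I(\ind_{\tilde\Omega},C_\xi)\ll\frac{T^k}K\sum_{\pm}\int M\bigl(q,(\pm\xi_0,\dots,\pm\xi_k)\bigr)\,dm_K .
\]
Summation over $\xi$ and $\beta$ proves the lemma.
\end{proof}

The sums of $M$ are controlled by $A$. For $1/T\le\delta\le1$ and $\ell=\log(2K/\delta)$,
\begin{align}
\sum_{0<|\xi|\le K,\ |q*\xi|\le\delta}M(q,\xi)&\ll\sum_{\delta'=2^{-j}\delta\ge1/T,\ j\ge0}\frac{A(q;K,\delta')-1}{T\delta'},\label{near}\\
\sum_{|\xi|\le K,\ |q*\xi|>\delta}M(q,\xi)&\ll\frac{\ell}{T\delta}\Bigl(1+\frac\ell{T\delta}\Bigr)^{k-2}A(q;K,\delta).\label{far}
\end{align}
The first bound is a dyadic decomposition. For the second, fix a flag and an orthonormal basis of $V_q$ adapted to it. Tile $V_q$ by cubes of side $\delta$ with centres $\delta l$, $l\in\Z^{k-1}$; only $|l|\ll K/\delta$ matter. By (G1), each cube receives the projections of $O(A(q;K,\delta))$ vectors $\xi$. For them the product in $M$ is
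\[
\ll\bigl(T\delta(1+|l_{k-1}|)\bigr)^{-1}\prod_{i<k-1}(1+T\delta|l_i|)^{-1},
\]
and summing over $l$ gives~\eqref{far}.

Finally, we attach to $\xi$ the \emph{Hessian} $\cH=hX^2-h'X+h''$, where
\[
h=\xi_1^2-\xi_0\xi_2,\qquad h'=\xi_1\xi_2-\xi_0\xi_3,\qquad h''=\xi_2^2-\xi_1\xi_3 .
\]
It satisfies $\cH*(\xi_0,\dots,\xi_3)=0$. With $\eta=q*\xi$ we have $h'=sh+\xi_1\eta_0-\xi_0\eta_1$ and $h''=th+\xi_2\eta_0-\xi_1\eta_1$. This and a direct expansion give
\begin{equation}\label{hess}
|\cH-hq|\le2|\xi|\,|q*\xi|,\qquad|\xi_1-z\xi_0|^2=h+\xi_0\,(q_z*\xi)_0 .
\end{equation}

\subsection{Arbitrary regular regions}
Here $k=3$.

\begin{lemma}\label{count}
Let $1\le S\le2K$. The number of $\xi\in\Z^4$ with $|\xi|\le K$, $1\le h\le S^2$ and $|q_z*\xi|\le1/K$ for some $z\in\Gamma$ is $O(KS^{2-1/50})$.
\end{lemma}

\begin{proof}
First let $S\ge K^{1/2}$. Put $Y=S^{1/12}$ and $r=1/(SY)$, and take $w$ in an $r$-net with $|z-w|\le r$. By~\eqref{hess}, $\xi_1-z\xi_0\ll S$. The same bound holds for $\xi_2-z\xi_1=\bar z(\xi_1-z\xi_0)+(q_z*\xi)_0$. Therefore $|q_w*\xi|\ll1/K+Sr+Kr^2\ll1/Y$. As $Kr\le S$, the vector $\xi$ lies in a bounded dilate of
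\[
\cB_w=\{|\xi_0|\le K,\ |\xi_1-\xi_0\Re w|\le S,\ |q_w*\xi|\le1/Y\}.
\]
This body has volume $\asymp KS/Y^2$, and every $p\in\cB_w^\circ\subset\cP_3$ satisfies $|p|\ll Y$ and $p(w)\ll1/S$. For a nonzero integral $p$ the last condition confines $w$ to three discs of radius $O(S^{-1/3})$. By (G2) the number of $\xi$ is
\[
\ll KSY^{-2}r^{-1}(1+Y^4S^{-1/3})\ll KS^{2-1/12}.
\]
The case $S=K^{1/2}$ of this bound also covers $K^{0.49}\le S\le K^{1/2}$.

Now let $S<K^{0.49}$. By~\eqref{hess}, $(h',h'')$ is within $O(1)$ of $h\tilde\Gamma$, so there are $O(S^4)$ possible Hessians. Given $\cH$, the vector $\xi$ is determined by $(\xi_0,\xi_1)$, and
\[
(2h\xi_1-h'\xi_0)^2-D\xi_0^2=4h^3,\qquad D=h'^2-4hh''.
\]
For nonzero integers $a_1,a_2,a_3$, the equation $a_1x^2+a_2y^2=a_3$ has $O_\eta(|a_1a_2a_3P|^\eta)$ integer solutions with $|x|,|y|\le P$, for every $\eta>0$ \cite[Lemma~3.5]{VW}. So the Hessians with $D\ne0$ give $O(S^4K^{0.01})=O(KS^{2-1/50})$ vectors.

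If $D=0$, then $\cH=h(X-a/b)^2$ with $a\ll b$. Hence $(bX-a)*\xi=j(b^2,ab,a^2)$ for an integer $j$, and the equation above gives $h=(jb)^2$. The triple $(a,b,j)$ determines $\xi$ up to multiples of $(b^3,ab^2,a^2b,a^3)$. So these vectors number $\ll\sum_{b\le S}b\cdot(S/b)(1+K/b^3)\ll KS$.
\end{proof}

We claim that for $K\le T^{1/2}$ and $1/T\le\delta\le1/(20K)$,
\begin{equation}\label{meanA}
\int\bigl(A(q;K,\delta)-1\bigr)\,dm_K\ll K^{2-1/450}\delta+K^{3/4}\delta^{1/2}.
\end{equation}
For each $q$ choose $z\in\Gamma$ with $|q-q_z|\le1/(TK)$. The vectors counted by $A$ satisfy $|q_z*\xi|\le\delta+O(1/T)\le1/(10K)$, so $h\ge0$ by~\eqref{hess}. Put $S=K^{1/9}$ and consider three cases.

\emph{The case $h=0$.} Let $A_0(q)$ count the integral $\xi\ne0$ with $h=0$, $|\xi|\le2K$ and $|q*\xi|\le2\delta$. By~\eqref{hess} they have $\cH=0$. They are not multiples of $(0,0,0,1)$, so $\xi=j(b^3,ab^2,a^2b,a^3)$ with $j\in\Z$ and $b\ge1$. There are $O(R)$ vectors of this form of norm at most $R$. Since $|\xi_0||z-a/b|^2=|(q_z*\xi)_0|\ll\delta$, we have $|\xi_0|\asymp|\xi|$, and $q$ is confined to a disc of radius $O((\delta/|\xi|)^{1/2})$. By~\eqref{frost}, $\int A_0\,dm_K\ll(K\delta)^{1/2}$.

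\emph{The case $1\le h\le S^2$.} By~\eqref{hess}, $q$ is within $O(K\delta)$ of one of $O(S^6)$ points $\cH/h$. For a fixed $q$, the number $\xi_1-z\xi_0$ lies in one of $O(S^2)$ cells of diameter $1/2$. The difference of two vectors from the same cell has $h=0$, again by~\eqref{hess}. So there are $O(S^2(1+A_0(q)))$ vectors, and the contribution is $\ll S^8K\delta+S^2(K\delta)^{1/2}$.

\emph{The case $h>S^2$.} Each $\xi$ confines $q$ to a disc of radius $O(K\delta/h)$. By Lemma~\ref{count} and dyadic summation, the contribution is $\ll K^2S^{-1/50}\delta$.

This proves~\eqref{meanA}. Now \eqref{near} and~\eqref{far}, with $\delta=1/(20K)$, give
\[
\Sigma_K\ll K^{2-1/450}T^{-1}\log^2T+K^{3/4}T^{-1/2}.
\]
Take $\frac12T^{1/2}<K_0\le T^{1/2}$ in Lemma~\ref{fourier}. The integral there is $O(1)$ by~\eqref{meanA}, and so $\Delta\ll T^{n-1/2}$. This is (a).

\subsection{Regions separated from the real axis}
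From now on assume the hypothesis of (b). A fixed neighbourhood of $\Gamma$ lies in $G=\{|z|\le2,\ \Im z\ge\varepsilon/2\}$, and $z\mapsto q_z$ is bi-Lipschitz on $G$. Let $c>0$ be small in terms of $n$ and $\varepsilon$. If $z\in G$ and $|q_z*\xi|\le c|\xi|$, then $h\asymp|\xi|^2$ by~\eqref{hess}. Therefore, for $\xi\ne0$,
\begin{equation}\label{centre}
|q_z-\cH/h|\ll|q_z*\xi|/|\xi| .
\end{equation}
By~\eqref{frost} it follows that for all $\xi\neq0$ and $\delta>0$,
\begin{equation}\label{meas}
m_K\{q:|q*\xi|\le\delta\}\ll\delta/|\xi| .
\end{equation}

Let $P_z\subset\R^4$ stand for either of the two families of planes $q_z\cP_1$ and $(q_z\cP_1)^\perp$. For $u=q_zg$ with $g\in\cP_1$, and $z,w\in G$, we have
\[
\dist(u,q_w\cP_1)\asymp|u(w)|=|w-z||w-\bar z||g(w)|\asymp|w-z||u| .
\]
Thus both principal angles between $P_z$ and $P_w$ are $\asymp|z-w|$ in the first family, and hence in the second. Consequently $|u||z-w|\ll\dist(u,P_z)+\dist(u,P_w)$ for every $u\in\R^4$. So for $u\ne0$ and $j\ge1$,
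\begin{equation}\label{net}
\text{an $r$-net has $O(j)$ points $z$ with $\dist(u,P_z)\le jr|u|$.}
\end{equation}
Fix a large constant $C$. Call $u\in\Z^4\setminus\{0\}$ \emph{close} if $\dist(u,P_z)\le C/|u|$ for some $z\in\Gamma$ and one of the two families.

\begin{lemma}\label{cubic}
For $R\ge1$ there are $O(R^2\log^22R)$ close vectors with $|u|\le R$.
\end{lemma}

\begin{proof}
Let $F(R)$ be the maximum over $1\le R'\le R$ of $R'^{-2}$ times the number of close vectors of norm at most $R'$. Fix a family, and let $\cB_z$ be the unit ball of the norm
\[
\|u\|_z=|u|/R+R\dist(u,P_z).
\]
It has volume $\asymp1$, and the dual norm is equivalent to the corresponding norm for the other family. By (G1), the close vectors of our family with $R/2<|u|\le R$ number $\ll\sum_z\lambda(\cB_z)$, where $z$ runs over an $R^{-2}$-net. Let $U_z$ be the span of the integer points of $\cB_z$. By (G3), the points with $\dim U_z\in\{0,4\}$ contribute $O(R^2)$.

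If $\dim U_z\in\{1,3\}$, then (G3) gives $\lambda(\cB_z)\ll1/\|u\|_z$ for a nonzero integer vector $u$ and the norm of one of the two families. Let $Y\ge2$. The points with $\|u\|_z\ge1/Y$ contribute $O(YR^2)$. For the others, $u$ is close and $|u|\le R/Y$. By~\eqref{net}, a given $u$ contributes $\ll(R/|u|)\log(2R/|u|)\ll(R/|u|)^{3/2}$. The sum over $u$ is $\ll Y^{-1/2}R^2F(R)$.

Let $\dim U_z=2$. Put $d=\det(U_z\cap\Z^4)$, and let $\theta$ be the maximum of $R^{-2}$ and the larger principal angle between $U_z$ and $P_z$. The area of $\cB_z\cap U_z$ is $O(1/\theta)$, so $\lambda(\cB_z)\ll1/(d\theta)$ and $1\le d\ll R^2$. Divide these points into $O(\log^22R)$ classes by the dyadic sizes of $d$ and $\theta$. Suppose that $z,w$ are in one class and $|z-w|$ exceeds a large multiple of $\theta$. Then both principal angles between $U_z$ and $U_w$ are $\asymp|z-w|$. So the determinant formed from bases of the two lattices is a nonzero integer of size $\asymp d^2|z-w|^2$, whence $|z-w|\gg1/d$. The class is therefore covered by $O(d)$ discs of radius $O(\theta)$. It has $O(d\theta R^2)$ points and contributes $O(R^2)$.

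Summing over dyadic ranges, we get $F(R)\ll Y+\log^22R+Y^{-1/2}F(R)$. It remains to take for $Y$ a large constant.
\end{proof}

Take $k=3$ and $T/2<K_0\le T$. If $q$ is in the support of $m_K$ and $\delta\le1/K$, every nonzero vector counted by $A(q;K,\delta)$ is close. By~\eqref{meas} and Lemma~\ref{cubic},
\[
\int\bigl(A(q;K,\delta)-1\bigr)\,dm_K\ll K\delta\log^2T .
\]
Now \eqref{near} and~\eqref{far}, with $\delta=1/K$, give $\Sigma_K\ll\frac KT\bigl(1+\frac KT\log T\bigr)\log^3T$. Lemma~\ref{fourier} yields $\Delta\ll T^{n-1}\log^4T$. This is (b) for $n=3,4$.

\subsection{Removing the logarithms}
Let $n\ge5$, $k=5$ and $T/2<K_0\le T$. The letter $\alpha$ now denotes a quadratic irrationality in $G$. Comparing the coefficients of $q_\alpha$ and $q_{\alpha'}$ shows that
\begin{equation}\label{sep}
|\alpha-\alpha'|\gg\frac1{H(\alpha)H(\alpha')}\qquad(\alpha\ne\alpha').
\end{equation}

\emph{Moving the boundary.} We first show that one may assume
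\begin{equation}\label{hole}
\dist(\alpha,\Gamma)\ge r_\alpha:=cT^{-1}H(\alpha)^{-n}\qquad\text{whenever }H(\alpha)\le T .
\end{equation}
By~\eqref{sep}, the open discs $D_\alpha$ with these centres and radii have disjoint closures. Remove from $\Omega$ those which meet $\Gamma$. For an integral $p\in\cP_n$ with $|p|<T$, either $p(\alpha)=0$ or $|p(\alpha)|\ge H(\alpha)^{-n}$. In the second case $p$ has no root in $D_\alpha$. The first case occurs for $O((T/H(\alpha))^{n-1})$ polynomials. There are $O(R^3)$ numbers $\alpha$ of height at most $R$, and $n\ge5$. So both terms of $\Delta$ change by $O(T^{n-1})$.

The new boundary is still $O(1)$-thin. Indeed, let us cover its part in a disc of radius $R\le1$ by discs of radius $r\le R$. The new circles with $r_\alpha\le r$ lie within $2r$ of $\Gamma$. By disjointness, only $O(1)$ circles with $r_\alpha>R$ meet the disc. Of the remaining circles which meet it, $O(1+R^22^{4j})$ have $H(\alpha)\asymp2^j$, by~\eqref{sep}. So their radii sum to $O(R)$, and $O(R/r)$ discs suffice. We may thus assume~\eqref{hole}.

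\smallskip
\emph{Special frequencies.} Call $\xi\in\Z^6\setminus\{0\}$ \emph{generic} if the matrix $(\xi_{i+j})_{0\le i\le2,\,0\le j\le3}$ has rank three, and \emph{special} otherwise. Put
\[
\Lambda_\alpha=\{\xi\in\Z^6:q_\alpha*\xi=0\},\qquad\delta_1=cK^{-1/3},\qquad\delta_2=cK^{-0.995}.
\]
For $0\ne\xi\in\Lambda_\alpha$ the vectors $(\xi_0,\dots,\xi_4)$ and $(\xi_1,\dots,\xi_5)$ are independent, since $h>0$. They are orthogonal to the lattice $q_\alpha\cP_2\cap\Z^5$, whose determinant is $\asymp H(\alpha)^3$ by Gauss's lemma. The orthogonal lattice has the same determinant, so $|\xi|\gg H(\alpha)^{3/2}$. As $\Lambda_\alpha$ has rank two,
\begin{equation}\label{lat}
\#\{\xi\in\Lambda_\alpha:0<|\xi|\le R\}\ll R^2H(\alpha)^{-3}.
\end{equation}

Suppose that $\xi$ is special, $|\xi|\le K$, and $|q*\xi|\le\delta_1$ for some $q$ in the support of $m_K$. Then $r*\xi=0$ for a nonzero $r\in\cP_2$, and $r$ is proportional to $\cH$ because $h\neq0$. By~\eqref{centre} there is an $\alpha$ with
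\begin{equation}\label{spec}
\xi\in\Lambda_\alpha,\qquad|q-q_\alpha|\ll|q*\xi|/|\xi|,\qquad H(\alpha)\ll K^{2/3}.
\end{equation}
In particular $\dist(\alpha,\Gamma)\ll K^{-2}+K^{-1/3}H(\alpha)^{-3/2}\ll H(\alpha)^{-2}$. Let $\cA$ be the set of all $\alpha$ arising in this way for some $K$. By~\eqref{sep} and thinness,
\begin{equation}\label{A}
\#\{\alpha\in\cA:H(\alpha)\le R\}\ll R^2 .
\end{equation}

For the generic frequencies we save a power of $K$.

\begin{lemma}\label{generic}
Let $\delta=K^{-0.995}$. The number of generic $\xi$ with $|\xi|\le K$ and $|q_z*\xi|\le\delta$ for some $z\in\Gamma$ is $O(K^{1.996})$.
\end{lemma}

\begin{proof}
We may suppose that $K$ is large. Fix one point $z$ for each such $\xi$. Put $\rho=K^{-3/2}$, and take $w$ in a $\rho$-net with $|z-w|\le\rho$. Since $q_w^2=q_z(2q_w-q_z)+(q_w-q_z)^2$ and $K\rho^2\le\delta\le K\rho$, the vector $\xi$ lies in
\[
\mathcal C_w=\{|\xi|\le K,\ |q_w*\xi|\le CK\rho,\ |q_w^2*\xi|\le C\delta\}.
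\]
Call $w$ \emph{rich} if $\lambda(\mathcal C_w)>K^{0.45}$. The other points account for $O(K^{1.95})$ vectors.

We show that there are $O(K^{1.47}\log^2K)$ rich points. The volume of $\mathcal C_w$ is $\asymp K\delta^2=o(1)$, so its integer points span a space of dimension at most five. If $w$ is rich, (G3) gives a nonzero integer point $\xi'\in\tau\mathcal C_w$ with $\tau\asymp K^{-0.09}$.

If $\xi'$ is special, then~\eqref{spec} puts $w$ within $O(K^{-1/2}H(\alpha)^{-3/2})$ of some $\alpha\in\cA$ with $H(\alpha)\ll K^{2/3}$. By~\eqref{A}, the number of such $w$ is $\ll\sum_\alpha KH(\alpha)^{-3/2}\ll K^{4/3}$.

If $\xi'$ is generic, the signed $3\times3$ minors of $(\xi'_{i+j})$ are the coefficients of a nonzero integral $p\in\cP_3$. Pass to the bases $1,X,q_w$ of $\cP_2$ and $1,X,q_w,Xq_w$ of $\cP_3$; both changes have determinant one. The coordinates $p_0,\dots,p_3$ of $p$ in the new basis are the signed minors of the new matrix of the pairing $(g_1,g_2)\mapsto\langle\xi',g_1g_2\rangle$. Up to a constant, its entries are bounded by those of
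\[
\tau\begin{pmatrix}K&K&K\rho&K\rho\\K&K&K\rho&K\rho\\K\rho&K\rho&\delta&\delta\end{pmatrix}.
\]
Hence $p_2,p_3\ll R$ and $p_0,p_1\ll R\rho$, where $R=\tau^3K^2\delta\asymp K^{0.735}$. So $|p|\ll R$ and $\dist(p,q_w\cP_1)\ll R\rho=o(1/R)$, which shows that $p$ is close. By~\eqref{net}, a given $p$ arises from $O(R/|p|)$ points $w$. By Lemma~\ref{cubic} these points total $O(R^2\log^2K)$, as required.

It remains to count the vectors attached to rich points. Assign each of them to a point $y$ of a $(\delta/K)$-net with $|z-y|\le\delta/K$. Only $O(K^{1.97}\log^2K)$ points $y$ occur. The three rows of $(\xi_{i+j})$ are independent integer points of
\[
\cB_y=\{u\in\R^4:|u|\le K,\ |q_y*u|\le C\delta\},\qquad\Vol(\cB_y)\asymp K^{0.01}.
\]
Given $y$, the first row determines $\xi$, because $2C\delta<1$. By (G3), either $\lambda(\cB_y)\ll K^{0.015}$, or there is a nonzero integral $p\in\cP_3$ with
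\[
\lambda(\cB_y)\ll\frac{K^{0.01}}{\sigma_y(p)},\qquad\sigma_y(p):=\delta|p|+K\dist(p,q_y\cP_1)\le K^{-0.005}.
\]
The points of the first kind give $O(K^{1.985}\log^2K)$ vectors. For those of the second kind, $p$ is close and $|p|\le K^{0.99}$. By~\eqref{net}, $\sum_y1/\sigma_y(p)\ll(\delta|p|)^{-1}\log K$ for each $p$. By Lemma~\ref{cubic} these points give
\[
\ll K^{0.01}\delta^{-1}K^{0.99}\log^3K=K^{1.995}\log^3K
\]
vectors. The lemma follows.
\end{proof}

Let $1/T\le\delta\le\delta_2$. For $q$ in the support of $m_K$, a vector counted by $A(q;K,\delta)$ satisfies $|q_z*\xi|\le\delta+O(1/T)\le K^{-0.995}$ for some $z\in\Gamma$. By~\eqref{meas}, Lemma~\ref{generic} (used in each dyadic range of $|\xi|$) and~\eqref{lat}, the contributions to $\int A(q;K,\delta)\,dm_K$ are
\begin{equation}\label{contr}
\begin{aligned}
&\ll\delta K^{0.996}&&\text{from the generic vectors},\\
&\ll\delta R\,H(\alpha)^{-3}&&\text{from the $\xi\in\Lambda_\alpha$ with $0<|\xi|\le R$}.
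\end{aligned}
\end{equation}
By~\eqref{A}, the integral in Lemma~\ref{fourier} is therefore $O(1)$.

\smallskip
\emph{Estimating $\Sigma_K$.} Let $\mathfrak M$ be the set of $q$ within $cK^{-7/4}$ of some $q_\alpha$ with $\alpha\in\cA$ and $H(\alpha)\le K^{0.1}$. By~\eqref{frost} and~\eqref{A}, $m_K(\mathfrak M)\ll K^{-1.55}$. Suppose that $q\in\mathfrak M$, $|\xi|\le K$ and $|q*\xi|\le\delta_1$. The minimal polynomial $r$ of the corresponding $\alpha$ satisfies $|r*\xi|\ll cK^{0.1-1/3}$. As $c$ is small, $r*\xi=0$, so $\xi$ is not generic. Hence every pair $(q,\xi)$ in $\Sigma_K$ falls under one of four cases.

\smallskip
(i) \emph{$\xi$ is generic and $|q*\xi|\le\delta_2$.} Replacing the last row of $(\xi_{i+j})$ by $q*\xi$ does not change the $3\times3$ minors, so $|q*\xi|\gg K^{-2}$. By~\eqref{meas}, each $\xi$ contributes $\ll(TK)^{-1}\log2K$. By Lemma~\ref{generic} the total is $\ll T^{-1}K^{0.997}$.

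\smallskip
(ii) \emph{$q\notin\mathfrak M$ and $|q*\xi|>\delta_2$.} We apply~\eqref{far} with $\delta=\delta_2$, and integrate $A(q;K,\delta_2)$ outside $\mathfrak M$ by means of~\eqref{contr}. The numbers $\alpha$ with $H(\alpha)>K^{0.1}$ contribute $O(\delta_2K^{0.9})$, by~\eqref{A}. For the others,~\eqref{spec} forces $|\xi|\ll\delta_2K^{7/4}$, so they contribute $O(\delta_2K^{0.755})$. The zero vector contributes $O(1)=O(\delta_2K^{0.995})$. Thus the integral is $O(\delta_2K^{0.996})$, and the total is $\ll T^{-1}K^{0.997}$.

\smallskip
(iii) \emph{$q\in\mathfrak M$ and $|q*\xi|>\delta_1$.} By~\eqref{far} and the trivial bound $A(q;K,\delta_1)\ll K^2$, the total is $\ll T^{-1}K^{7/3-1.55}\log^42K\ll T^{-1}K^{0.8}$.

\smallskip
(iv) \emph{$\xi$ is special and $|q*\xi|\le\delta_1$.} Let $\alpha$ be as in~\eqref{spec}. We show that two factors of $M$ decay. Let $F=V_q\cap\{u_j=0\}$, and let $e_j$ be the $j$th coordinate vector. Since $|\xi|_F=\dist(\xi,V_q^\perp+\R e_j)$, there is a real $x$ with
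\[
q*\xi=x\,(q*e_j)+O(|\xi|_F).
\]
Applying $q_\alpha*$ gives $x\,((qq_\alpha)*e_j)\ll|\xi|_F$. One of the two entries of $(qq_\alpha)*e_j$ is the coefficient of $1$, $X^2$ or $X^4$ in $qq_\alpha$. All three are $\gg1$, since $|q-q_\alpha|\ll c$. Thus $x\ll|\xi|_F$, and so $|\xi|_F\gg|q*\xi|$. By~\eqref{spec},
\[
M(q,\xi)\ll(1+TK|q-q_\alpha|)^{-2}.
\]
By~\eqref{frost} and~\eqref{hole}, the integral of the right-hand side against $m_K$ is $\ll(TK)^{-1}(1+KH(\alpha)^{-n})^{-1}$. The number of $\xi$ belonging to a given $\alpha$ is bounded by~\eqref{lat}.

\smallskip
Altogether,
\[
\sum_{K\le K_0}\frac{\Sigma_K}K\ll\frac1T\sum_K\Bigl(K^{-0.003}+\sum_{\alpha\in\cA}\frac{H(\alpha)^{-3}}{1+KH(\alpha)^{-n}}\Bigr)\ll\frac1T\Bigl(1+\sum_{\alpha\in\cA}\frac{\log2H(\alpha)}{H(\alpha)^3}\Bigr).
\]
The last sum is $O(1)$ by~\eqref{A}. Lemma~\ref{fourier} now gives $\Delta\ll T^{n-1}$, which completes the proof of Lemma~\ref{poly}. \qed

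\end{document}
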